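\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O_*}
\newcommand{\sC}{\mathscr C}
\newcommand{\La}{\Lambda}
\newcommand{\vt}{\vartheta}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Dispersive estimates on cones with rough potentials]
{Dispersive estimates for the full Schr\"odinger flow on product cones
with rough potentials}
\author{Claude}
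\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Schr\"odinger flow on a product cone of any dimension $n\ge3$,
over an arbitrary link, with a potential that need not be radial or
continuous. If zero energy is regular and $|V|\le C(1+r)^{-\beta}$ with
$\beta>n-1$, we show that the continuous part of the flow decays like
$t^{-n/2}$ from $L^1_rL^2_\theta$ to $L^\infty_rL^2_\theta$, with no spatial
weights and no restriction to a single mode. For $n\ge4$ this fails at
$\beta=n-1$. For more rapidly decaying potentials we also bound the difference
of the perturbed and free kernels pointwise. In dimension three the difference
is $O(t^{-3/2})$ uniformly in space, whatever the conjugate points of the link.
\end{abstract}

\maketitle

\section{Introduction}

Fix a closed, connected Riemannian manifold $(X,h)$ of dimension $n-1\ge2$. The
product cone $C(X)$ is $\R^+\times X$ with the metric $dr^2+r^2h$. We write its
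points as $x=(r,\theta)$ and $y=(s,\zeta)$, and put $\rho(r)=1+r$. Let $H_0$ be
the Friedrichs extension of
\[
-\Delta_{C(X)}=-\partial_r^2-\frac{n-1}{r}\partial_r-\frac1{r^2}\Delta_h .
\]
Our subject is the decay in time of $e^{itH}P_c$, where $H=H_0+V$, the
potential $V$ is real, and $P_c$ projects onto the continuous subspace of $H$.
Operators of this form arise when a nonlinear equation is linearized about a
stationary solution. They are also the simplest model in which scattering by a
potential interacts with diffraction and geometric focusing.

On $\R^n$, the $L^1\to L^\infty$ estimate with rate $t^{-n/2}$ goes back to
Journ\'e--Soffer--Sogge \cite{JSS}. In dimension three it was extended to rough
potentials by Rodnianski--Schlag \cite{RS} and Goldberg--Schlag \cite{GS}, and
to a scale-invariant class by Beceanu--Goldberg \cite{BG}. For $n\ge4$ it can
fail for continuous, compactly supported potentials, by Goldberg--Visan
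\cite{GV}. It holds with a loss of $\frac{n-3}2$ derivatives \cite{Vo}, or under
regularity assumptions on $V$ \cite{CCV}. In conic geometries, weighted $L^2$
expansions were obtained by Wang \cite{Wa}. Estimates at fixed angular momentum
appear in Schlag--Soffer--Staubach \cite{SSS}, Kova\v r\'ik--Truc \cite{KT} and
Kostenko--Teschl--Toloza \cite{KTT}.

The free flow on a cone, whose analysis starts from Cheeger--Taylor \cite{CT},
is now well understood. Ford \cite{Fo} treated $n=2$. For $n\ge3$, Jia and Zhang
\cite[Theorem 1.1]{JZ1} proved that $|e^{itH_0}(x,y)|\le C|t|^{-n/2}$ when the
conjugate radius of $X$ exceeds $\pi$, and Taira \cite{Ta} showed that this can
fail when $X$ is a sphere of radius less than one. For a general link,
\cite[Theorem 1.1]{JZ2} gives
\begin{equation}\label{JZ}
|e^{itH_0}(x,y)|\le C|t|^{-\frac n2}
\Big(1+\frac{\rho(r)\rho(s)}{|t|}\Big)^{\mathfrak F/2},
\end{equation}
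where the index $\mathfrak F$ measures the multiplicity of conjugate points. On
exact cones, \cite{JZ1,Ta,JZ2} allow only homogeneous potentials
$r^{-2}W(\theta)$. The paper \cite{JZ2} also treats smooth asymptotically conic
manifolds, with potentials that are smooth up to infinity and have no bound
states.

For a rough, inhomogeneous potential on an exact cone, the strongest estimate we
know of is that of Keeler and Marzuola \cite[Theorem 4]{KM}. They take $n$ odd,
$V$ radial with $|V|\le C\rho^{-\beta}$ for some $\beta>4n\lceil n/4\rceil$, and
no eigenvalue or resonance at zero. With $E_j$ the projection onto the $j$th
eigenfunction of $\Delta_h$, they prove for large times that
\begin{equation}\label{KM}
\|\rho^{-\alpha}e^{itH}P_cE_j\rho^{-\alpha}\|_{L^1\to L^\infty}
\le C_j|t|^{-\frac n2},\qquad
\alpha\ge2\Big\lceil\frac n4\Big\rceil(n-2)-\frac{n-1}2+2 .
\end{equation}
For even $n$ they obtain the rate $|t|^{-(n-1)/2}$, and they do not expect it to
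be sharp. We remove this loss, the projection $E_j$, the weights and the
symmetry assumption, and we find the threshold for $\beta$.

Write $L^p_rL^2_\theta=L^p(\R^+,r^{n-1}dr;L^2(X))$. Our standing assumption is
the scale-invariant condition
\begin{equation}\label{V}
\int_0^\infty v(r)\,r\,dr<\infty,\qquad v(r)=\|V(r,\cdot)\|_{L^\infty(X)},
\end{equation}
under which $H$ is defined as a form sum. We call an energy $\lambda^2\ge0$
\emph{regular} if the equation $u+(H_0-\lambda^2-i0)^{-1}Vu=0$ has no nonzero
solution with $r^{(n-2)/2}u\in L^\infty_rL^2_\theta$. This is the usual absence
of eigenvalues and resonances. Our first result says that only zero energy
requires a hypothesis.

\begin{theorem}\label{T1}
If \eqref{V} holds, every positive energy is regular. The spectrum of $H$ in
$(0,\infty)$ is purely absolutely continuous, and
$P_c=\mathbf 1_{(0,\infty)}(H)$.
\end{theorem}

By Taira's examples, an unweighted $L^1\to L^\infty$ estimate cannot hold on
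every cone. The free flow does satisfy an unweighted estimate from
$L^1_rL^2_\theta$ to $L^\infty_rL^2_\theta$ \cite[Appendix C]{KM}. Our main
theorem extends it to $H$.

\begin{theorem}\label{T2}
Let $n\ge3$. Suppose that \eqref{V} holds and that zero is regular. Then for all
$t\ne0$,
\begin{equation}\label{main}
\|e^{itH}P_c\|_{L^1_rL^2_\theta\to L^\infty_rL^2_\theta}
\le C|t|^{-\frac n2}\Big(1+\int_0^\infty
\Big(1+\frac{r^2}{|t|}\Big)^{\frac{n-3}2}v(r)\,r\,dr\Big).
\end{equation}
\end{theorem}

For $n=3$, the right side is $O(|t|^{-3/2})$ for all $t$ under \eqref{V} alone.
For any $n$, it is $O(|t|^{-n/2}+|t|^{3/2-n})$ as soon as
$\int r^{n-2}v\,dr<\infty$. In particular, if $|V|\le C\rho^{-\beta}$ with
$\beta>n-1$, then \eqref{KM} holds for $|t|\ge1$ in odd and even dimensions,
with $\alpha=0$. In the mixed norms, the constant is independent of $j$.

The next theorem is pointwise in the angular variables as well.

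\begin{theorem}\label{T3}
Let $n\ge3$. Suppose that $|V|\le C\rho^{-4n}$ and that zero is regular. Then
for $|t|\ge1$,
\[
\big|\big(e^{itH}P_c-e^{itH_0}\big)(x,y)\big|
\le C|t|^{-\frac n2}\Big(1+\frac{r+s}{|t|}\Big)^{\frac{n-3}2}.
\]
\end{theorem}

No assumption is made on the geodesics of $X$. So in dimension three, for
$|t|\ge1$, the perturbed flow satisfies the unweighted estimate
\[
\|e^{itH}P_c\|_{L^1(C(X))\to L^\infty(C(X))}\le C|t|^{-3/2}
\]
\emph{if and only if} the free flow does. By \cite{JZ1}, this is the case
whenever the conjugate radius exceeds $\pi$. In any dimension, Theorem \ref{T3}
and \eqref{JZ} give \eqref{KM} without $E_j$, with
$\alpha=\frac12\max\{\mathfrak F,n-3\}$. We have not optimized the exponent
$4n$. The exponent $\frac{n-3}2$ matches the Euclidean loss in \cite{GV,Vo}, but
we do not prove that it is needed in Theorem \ref{T3}.

Theorem \ref{T2}, on the other hand, is sharp in two respects, even for radial
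data and with arbitrary polynomial weights. Let $\mathcal N_\alpha(t)$ be the
$L^1\to L^\infty$ norm of $\rho^{-\alpha}e^{itH}P_c\rho^{-\alpha}$ on radial
functions.

\begin{theorem}\label{T4}
Let $n\ge4$. There are radial potentials $V\ge0$, for which zero is regular,
with either of the following properties for every $\alpha\ge0$.
\begin{enumerate}
\item[(i)] $V\le C\rho^{-(n-1)}$, and $\mathcal N_\alpha(t)=\infty$ for every
positive integer $t$.
\item[(ii)] $V$ is bounded with compact support, and
$\mathcal N_\alpha(t)\ge c_\alpha t^{\frac32-n}|\log t|^{-2}$ along a sequence
$t\to0^+$.
\end{enumerate}
\end{theorem}

Thus, for $n\ge4$, the condition $\beta>n-1$ for \eqref{KM} cannot be relaxed,
and \eqref{KM} does not extend to small times.

\begin{rmk}
Theorem \ref{T2} is a case of Theorem \ref{T5}, which concerns Bessel operators
with operator coefficients. That theorem also covers $H_0+r^{-2}W(\theta)+V$ for
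bounded real $W$ with $-\Delta_h+W+(\frac{n-2}2)^2>0$, and so perturbs the
operators of \cite{JZ1,Ta}. For radial $V$, it gives faster weighted decay on
the higher modes.
\end{rmk}

\subsection{Outline of the paper}
Section \ref{S2} records a contour formula for the free resolvent, of the kind
used in \cite{CT,Fo,JZ1}. In Section \ref{S3} we bound this resolvent, uniformly
in the angular momentum, in a Wiener algebra attached to each dyadic frequency
$\La$. Section \ref{S4} transfers the bound to the perturbed resolvent. The use
of operator-valued Wiener algebras comes from \cite{BG}. The transfer rests on
an inequality modeled on the ``3G'' inequality of potential theory. Section
\ref{S5} estimates the spectral measure; its pointwise part removes the outgoing
phase as in \cite{GS}. Section \ref{S6} proves Theorems \ref{T2} and \ref{T3}.
The sharp decay condition comes from cutting the potential at radius $\La|t|$
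and differentiating only the resolvent of the inner part. Appendix \ref{A}
excludes embedded resonances, and Appendix \ref{B} proves Theorem \ref{T4}. The
classical facts about Bessel functions that we quote are in \cite{Wat}.

\section{The free resolvent}\label{S2}

Multiplication by $r^{(n-2)/2}$ maps $L^2(C(X))$ unitarily onto
$L^2(r\,dr;\cH)$, with $\cH=L^2(X)$. It turns $H_0$ into the Friedrichs
extension of
\[
L_0=-\partial_r^2-\frac1r\partial_r+\frac{A^2}{r^2},\qquad
A=(-\Delta_h+a^2)^{1/2},\qquad a=\frac{n-2}2 .
\]
We call this the \emph{geometric case}. Unless we say otherwise, we assume only
the following. The Hilbert space $\cH$ is separable, and $a>0$. The operator $A$
has an orthonormal eigenbasis $\varphi_j$ with eigenvalues $\nu_j\ge a$,
finitely many of which lie in any bounded set. The $V(r)$ form a weakly
measurable family of bounded self-adjoint operators on $\cH$, and
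\[
d\mu=v(r)\,r\,dr,\qquad v(r)=\|V(r)\|,
\]
is a finite measure.

Every $u$ in the form domain of $L_0$ satisfies
\begin{equation}\label{sup}
\|u(r)\|^2\le2\int_0^\infty\|u\|\,\|u'\|\,ds\le a^{-1}\|L_0^{1/2}u\|^2 .
\end{equation}
Using this on the set where $v$ is large shows that $V$ has relative form bound
zero. Hence $L=L_0+V$ is defined as a form sum.

Let $r_<=\min\{r,s\}$ and $r_>=\max\{r,s\}$. For $\Im\lambda>0$, the kernel of
$(L_0-\lambda^2)^{-1}$ with respect to $s\,ds$ is the diagonal operator
$G_0(\lambda;r,s)=g_A(\lambda;r,s)$, where \cite[Section 2]{KM}
\[
g_\nu(\lambda;r,s)=\frac{i\pi}2J_\nu(\lambda r_<)H^{(1)}_\nu(\lambda r_>).
\]
We use the same formula for real $\lambda\neq0$, and its limit
$(2\nu)^{-1}(r_</r_>)^\nu$ at $\lambda=0$.

Let $\sC$ be the polygonal path through $-\pi+i\infty$, $-\pi$, $\pi$,
$\pi+i\infty$. For $w\in\sC$ put $d=(r^2+s^2-2rs\cos w)^{1/2}$, and let
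$\ell=r+s$. Then $d\ge|r-s|$ and $|d-r_>|\le r_<e^{\Im w}$. Moreover,
\begin{equation}\label{d}
\ell\,|\sin(w/2)|\le d\le\ell\quad(\Im w=0),\qquad
\ell\le d\le\ell e^{\Im w/2}\quad(\Im w>0).
\end{equation}
Write $\Phi=\frac{i\pi}2H_0^{(1)}$, and let $\cK$ denote the compact operators
on $\cH$.

\begin{lemma}\label{contour}
For $\Im\lambda\ge0$, $\lambda\ne0$, $\nu>0$ and any $c$ independent of $w$,
\begin{equation}\label{Som}
g_\nu(\lambda;r,s)=\frac1{2\pi}\int_{\sC}\big(\Phi(\lambda d)-c\big)e^{i\nu w}\,dw .
\end{equation}
The kernel $G_0$ is a bounded, norm continuous, $\cK$-valued function on
$\{\Im\lambda\ge0\}\times\R^+\times\R^+$.
\end{lemma}

\begin{proof}
By the formulas of Weber and Schl\"afli, the heat kernel of $L_0$ on the mode
$\nu$ is
\begin{equation}\label{heat}
\frac1{2\tau}e^{-\frac{r^2+s^2}{4\tau}}I_\nu\Big(\frac{rs}{2\tau}\Big)
=\frac1{2\pi}\int_{\sC}\frac{e^{-d^2/4\tau}}{2\tau}e^{i\nu w}\,dw .
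\end{equation}
The Laplace transform in $\tau$ gives \eqref{Som} for $c=0$ and
$\lambda\in i\R^+$. The identity extends by analyticity and dominated
convergence, and $c$ is arbitrary because $\int_{\sC}e^{i\nu w}dw=0$.

Now take $c=\Phi(\lambda\ell)$. In the closed upper half-plane
$\Phi(z)=\log_+(1/|z|)+O(1)$, so $|\Phi(\lambda d)-c|\le C+|\log(d/\ell)|$. Also
$\Phi(\lambda d)-c\to\log(\ell/d)$ as $\lambda\to0$. By \eqref{d} and dominated
convergence, $g_\nu$ is bounded and continuous, uniformly in $\nu\ge a$.
Compactness follows from the Riemann--Lebesgue lemma.
\end{proof}

For kernels $F,F'$ and a potential $U$ we write
\[
(FUF')(r,s)=\int_0^\infty F(r,u)U(u)F'(u,s)\,u\,du,\qquad F^*(r,s)=F(s,r)^* .
\]
For $\lambda>0$, the free spectral density is
\[
S_0=\frac1{2i}(G_0-G_0^*)=\frac\pi2J_A(\lambda r)J_A(\lambda s).
\]
In this notation, the energy $\lambda^2$ is regular when $u+G_0(\lambda)Vu=0$
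has no nonzero bounded solution $u:\R^+\to\cH$.

\section{Estimates on the free resolvent}\label{S3}

For a compact interval $I$, let $\cW(I)$ consist of the restrictions to $I$ of
the functions $F(\lambda)=\int e^{i\lambda\tau}f(\tau)\,d\tau$ with
$f\in L^1(\R;\cK)$. The norm of $F$ is the infimum of $\|f\|_{L^1}$. This is a
Banach algebra, and its norm dominates the supremum norm. Taking adjoints and
multiplying by $e^{i\lambda\tau_0}$, $\tau_0\in\R$, are isometries. We use the
same notation for scalar functions. Extending $F$ and integrating by parts twice
gives
\begin{equation}\label{C2}
\|F\|_{\cW(I)}\le C\sum_{j\le2}|I|^j\sup_I\|F^{(j)}\| .
\end{equation}
The space $\cW(I)$ is separable, so a map into it is measurable as soon as its
matrix entries at each $\lambda$ are. This justifies the Bochner integrals
below.

For $\La>0$ let $I_\La=[\La/2,2\La]$ and
$\|\cdot\|_\La=\|\cdot\|_{\cW(I_\La)}$. Put $\vt=\lambda\partial_\lambda$ and
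\[
p(z)=\min\{z,1\}^a,\qquad
q(z)=\begin{cases}z^{-a},&z\le1,\\ z^{-1/2},&z\ge1,\end{cases}\qquad
k_\La(r,s)=p(\La r_<)\,q(\La r_>).
\]
Since $p$ increases and $q$ decreases, $k_\La(r,s)$ is the smaller of
$p(\La r)q(\La s)$ and $p(\La s)q(\La r)$. It follows that
\begin{equation}\label{3G}
k_\La(r,u)\,k_\La(u,s)\le k_\La(u,u)\,k_\La(r,s),\qquad
k_\La(r,s)\le\min\{1,(\La r_>)^{-1/2}\}.
\end{equation}

\begin{proposition}\label{free}
For each $m\ge0$ the following hold uniformly in $\La,r,s$.
\begin{enumerate}
\item[(a)] $\|\vt^mG_0(\cdot\,;r,s)\|_\La\le C_m(1+\La r_>)^mk_\La(r,s)$.
\item[(b)] $\|\vt^mS_0(\cdot\,;r,s)\|_\La\le C_m\,p(\La r)p(\La s)$ if
$\La r_>\le1$.
\item[(c)] In the geometric case, for $\lambda\in I_\La$ and $r\ne s$,
\[
\big\|\partial_\lambda^m(e^{-i\lambda r_>}G_0)\big\|_{L^1(X)\to L^2(X)}
\le C_m\Big(r_<+\frac1\La\Big)^mk_\La(r,s)\,P^a
\Big(\frac{r_>}{|r-s|}\Big)^{1/4},
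\]
where $P=1+\La r_<+r_</|r-s|$.
\end{enumerate}
\end{proposition}

\begin{proof}
By scaling and symmetry we may take $\La=1$ and $r\le s$. Write $k=k_1(r,s)$.
Poisson's integral expresses $\Gamma(\nu+1)(z/2)^{-\nu}J_\nu(z)$ as the Fourier
transform of a probability measure on $[-1,1]$. Hence
\begin{equation}\label{J}
|(z\partial_z)^jJ_\nu(z)|\le C_j(1+z)^j\frac{z^\nu}{\Gamma(\nu+1)},
\qquad z>0,\ \nu\ge0 .
\end{equation}
With \eqref{C2}, this proves (b). For (c) we will use the local Weyl bound
\cite{Ho},
\[
\sum_{l\le\nu_j<l+1}|\varphi_j(\zeta)|^2\le C(1+l)^{n-2}.
\]
It implies that, for any function $\gamma$ on the spectrum of $A$,
\begin{equation}\label{Weyl}
\|\gamma(A)\|^2_{L^1(X)\to L^2(X)}\le
C\sum_{l\ge0}(1+l)^{n-2}\sup_{l\le\nu_j<l+1}|\gamma(\nu_j)|^2 .
\end{equation}
Fix an integer $\nu_*$, large in terms of $m$ and $a$. We prove (a) and (c)
together, in three cases.

\emph{Case 1: the finitely many modes $\nu<\nu_*$.} For fixed $\nu$, the
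functions $J_\nu$ and $H_\nu^{(1)}$ are $O(z^\nu)$ and $O(z^{-\nu})$ for
$z\le2$, and $e^{-iz}H^{(1)}_\nu(z)=O(z^{-1/2})$ for $z\ge\frac12$. These bounds
are stable under $z\partial_z$, and $J_\nu=\Re H^{(1)}_\nu$. By \eqref{C2},
\[
\|\vt^jJ_\nu(\lambda r)\|_1\le C(1+r)^j\min\{r,1\}^\nu .
\]
Likewise $\|\vt^j(e^{-i\lambda s}H^{(1)}_\nu(\lambda s))\|_1$ is $O(s^{-\nu})$
for $s\le1$ and $O(s^{-1/2})$ for $s\ge1$. As $\nu\ge a$, we get
$\|\vt^j(e^{-i\lambda s}g_\nu)\|_1\le C(1+r)^jk$. This gives both claims for
these modes.

\emph{Case 2: $\nu\ge\nu_*$ and $r\le\min\{1,s/10\}$.} Hankel's integral reads
\[
e^{-iz}H^{(1)}_\nu(z)=\frac{c_\nu z^{-1/2}}{\Gamma(\nu+\frac12)}
\int_0^\infty e^{-u}u^{\nu-\frac12}\Big(1+\frac{iu}{2z}\Big)^{\nu-\frac12}du,
\qquad|c_\nu|=\sqrt{2/\pi}.
\]
After applying $(z\partial_z)^j$, the last factor is at most
$C_j\nu^j2^\nu(1+(u/2z)^{\nu-1/2})$. Since
$\Gamma(2\nu)\le4^\nu\Gamma(\nu)\Gamma(\nu+\frac12)$, we find
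\[
|(z\partial_z)^j(e^{-iz}H^{(1)}_\nu(z))|
\le C_j5^\nu\big(z^{-1/2}+\Gamma(\nu)z^{-\nu}\big).
\]
Combining this with \eqref{J} and $\nu\ge a+\frac12$, we obtain on $I_1$
\begin{align*}
|\partial_\lambda^j(e^{-i\lambda s}g_\nu)|
&\le C_j\Big(\frac{(10r)^\nu}{\Gamma(\nu+1)}s^{-\frac12}
+\Big(\frac{5r}s\Big)^\nu\Big)\\
&\le C_j2^{-\nu}\big(r^{a+\frac12}s^{-\frac12}+(r/s)^{a+\frac12}\big)
\le C_j2^{-\nu}k .
\end{align*}
Now (a) follows from \eqref{C2}, and (c) from \eqref{Weyl}.

\emph{Case 3: $\nu\ge\nu_*$ and $r\ge\min\{1,s/10\}$.} Here
$k\simeq(1+s)^{-1/2}$. We use \eqref{Som} with the integrand
$F(\lambda,w)=\Phi(\lambda d)-\log_+(1/\ell)$. The expansions of $\Phi$ at zero
and infinity, with \eqref{C2}, give for all $d>0$
\[
\|\vt^m\Phi(\lambda d)\|_1\le C(1+d)^md^{-1/2},\qquad
\|\vt^m(\Phi(\lambda d)-\log_+(1/d))\|_1\le C(1+d)^m .
\]
Use the first bound if $\ell\ge1$ and the second if $\ell<1$. By \eqref{d},
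\[
\|\vt^mF(\cdot,w)\|_1\le C(1+s)^m\,k\,(\ell/d)^{1/2}e^{(m+1)\Im w}.
\]
On these modes $\|e^{iAw}\|\le e^{-\nu_*\Im w}$. Multiply Fourier
representatives of $\vt^mF(\cdot,w)$ by $e^{iAw}$ and integrate over $\sC$. The
result is $\cK$-valued by the Riemann--Lebesgue lemma, and (a) follows from
\eqref{d}.

For (c), we also differentiate in $w$. On the real segment,
$|\partial_wd^2|\le2rd$ and $|\partial_w^jd^2|\le2rs\le2r(d+r)$. On the vertical
rays, $|\partial_w^jd^2|\le2rd\,e^{\Im w}$. Hence
\[
|\partial_w^jd|\le C_j\,r(1+r/d)^{j-1}e^{j\Im w},\qquad j\ge1 .
\]
For $j+m\ge1$ we also have
\[
|\partial_d^j\partial_\lambda^m(e^{-i\lambda s}\Phi(\lambda d))|
\le C(1+|d-s|)^m(1+1/d)^j\,d^{-1/2}.
\]
When $\ell<1$ we use instead that
$|\partial_d^j\partial_\lambda^m\Phi(\lambda d)|\le C(1+d)^m(1+1/d)^j$ for
$j+m\geq1$, and that $e^{-i\lambda s}$ has bounded derivatives. Put
$\psi=\partial_\lambda^m(e^{-i\lambda s}F)$. Recalling that $d\ge s-r$ and
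$|d-s|\le re^{\Im w}$, we get from the chain rule
\[
|\partial_w^M\psi|\le C(1+r)^mP^Mk\,(\ell/d)^{1/2}e^{C'\Im w},
\qquad 0\le M\le n,
\]
where $C'$ depends only on $m$ and $n$. We may assume $\nu_*>C'+1$.

The function $\psi$ is holomorphic in $w$ near $\sC$. So we can integrate by
parts $M$ times in \eqref{Som} without boundary terms. Let $\gamma_l$ be the
supremum of $|\partial_\lambda^m(e^{-i\lambda s}g_\nu)|$ over
$l\le\nu\le l+1$. On the real segment we apply Plancherel's theorem and the
Sobolev inequality on unit intervals in $\nu$. The vertical rays contribute a
factor $O(1/l)$, which is square summable. Therefore
\[
\sum_{l\ge\nu_*}l^{2M}\gamma_l^2
\le C\big((1+r)^mP^Mk\big)^2\int_{-\pi}^\pi\frac\ell d\,dw
\le C\big((1+r)^mP^Mk\big)^2\Big(\frac s{s-r}\Big)^{1/2}.
\]
Since $l^{n-2}\le P^{n-2}(1+(l/P)^{2n})$, the cases $M=0$ and $M=n$ together
with \eqref{Weyl} prove (c).
\end{proof}

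\section{Operator estimates for the perturbed resolvent}\label{S4}

Let $U$ be a self-adjoint potential with $\|U(r)\|\le v(r)$. By Lemma
\ref{contour}, $G_0(\lambda)U$ is an integral operator on $L^2(\mu;\cH)$ with a
bounded, $\cK$-valued kernel. It is therefore compact, and by dominated
convergence it is norm continuous in $\lambda$. Elements of the null space of
$1+G_0(\lambda)U$ extend to bounded solutions on $\R^+$. By Proposition
\ref{embedded}, this operator is thus invertible for every $\lambda>0$, and so
also for nearby $\lambda$ with $\Im\lambda>0$. Wherever it is invertible, we
define the bounded, continuous kernel
\[
G_U=G_0-G_0U(1+G_0U)^{-1}G_0 .
\]
It is the unique bounded solution of $G_U+G_0UG_U=G_0$. Put
$S_U=\frac1{2i}(G_U-G_U^*)$.

\begin{proof}[Proof of Theorem \ref{T1}]
The first assertion is Proposition \ref{embedded}. Let
$f\in L^1\cap L^2(r\,dr;\cH)$, and let $\lambda$ be near $\R^+$ with
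$\Im\lambda>0$. By \eqref{sup}, $u=(L-\lambda^2)^{-1}f$ is bounded and satisfies
$u=G_0(f-Vu)$. Hence $u=G_Vf$. Since $G_V$ is continuous up to $\R^+$, Stone's
formula shows that the positive spectrum is purely absolutely continuous. The
spectral measure on such $f$ is
\begin{equation}\label{Stone}
\frac2\pi S_V(\lambda)\,\lambda\,d\lambda,\qquad\lambda>0 .
\end{equation}
The inclusion $\iota$ of the form domain into $L^2(\mu;\cH)$ is compact, because
$\iota\iota^*$ has kernel $G_0(i;r,s)$. So $V$ is relatively form compact, the
negative spectrum is discrete, and $P_c=\mathbf 1_{(0,\infty)}(L)$.
\end{proof}

The resolvent identities extend by continuity to $\lambda>0$:
\begin{equation}\label{res}
G_U-G_{U'}=-G_{U'}(U-U')G_U=-G_U(U-U')G_{U'} .
\end{equation}
In particular $G_U=(1-G_UU)G_0$, which gives the familiar factorization
\begin{equation}\label{fact}
S_U=(1-G_UU)\,S_0\,(1-UG_U^*).
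\end{equation}

From here to the end of Section \ref{S6}, zero is assumed to be regular. For
$0<b\le\infty$, let $V_b=\mathbf 1_{\{r\le b\}}V$.

\begin{proposition}\label{pert}
There is a constant $C$ such that
$\|G_{V_b}(\cdot\,;r,s)\|_\La\le Ck_\La(r,s)$ for all $r,s$ whenever
$\La b\ge1$.
\end{proposition}

\begin{proof}
\emph{Step 1: the Born series.} Let $C_0$ be the constant in Proposition
\ref{free}(a) for $m=0$, and suppose that
\begin{equation}\label{small}
C_0\int_0^\infty k_\La(u,u)\,\|U(u)\|\,u\,du\le\tfrac12 .
\end{equation}
By \eqref{3G}, $\|G_0(UG_0)^l\|_\La\le2^{-l}C_0k_\La$. So the Born series
converges, and $\|G_U\|_\La\le2C_0k_\La$. By dominated convergence there is
$\La_1$ such that \eqref{small} holds for every $V_b$ once $\La\ge\La_1$. From
now on let $\La\le\La_1$, and write $G=G_{V_b}$.

\emph{Step 2: the bound $\|G(\cdot\,;r,s)\|_\La\le C$.} The operator
$1+G_0(\lambda)V_b$ depends continuously on $(\lambda,1/b)$ in the compact set
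$0\le1/b\le2\lambda\le4\La_1$. It is invertible at every point of this set,
since $\lambda=0$ forces $b=\infty$. Hence $\|G(\lambda;r,s)\|\le C$ for
$\lambda\in I_\La$, uniformly in all parameters.

Take $\lambda_0\in I_\La$ and $0<\delta<1$. Set
$I=I_\La\cap[\lambda_0-\delta\La,\lambda_0+\delta\La]$ and
$E=G_0-G_0(\lambda_0)$. Proposition \ref{free}(a) and \eqref{C2} give
\[
\|E(\cdot\,;r,s)\|_{\cW(I)}\le C\min\{1,\delta(1+\La_1r_>)^2\}.
\]
Applying $1-G(\lambda_0)V_b$ to the equation $G+G_0V_bG=G_0$, we get
\[
G+E'V_bG=G',\qquad E'=(1-G(\lambda_0)V_b)E,\quad G'=(1-G(\lambda_0)V_b)G_0 .
\]
Both $E'$ and $G'$ are bounded in $\cW(I)$, uniformly in $r,s$. By dominated
convergence we can choose $\delta$, independently of $\La,\lambda_0,b$, so that
\[
\iint\|E'(\cdot\,;r,s)\|^2_{\cW(I)}\,d\mu(r)\,d\mu(s)\le\tfrac14 .
\]
By the Cauchy--Schwarz inequality,
$\|((E'V_b)^lG')(\cdot\,;r,s)\|_{\cW(I)}\le C2^{-l}$. Iterating the equation
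therefore gives $\|G(\cdot\,;r,s)\|_{\cW(I)}\le C$. A smooth partition of unity
on $I_\La$ with $O(1/\delta)$ terms finishes this step.

\emph{Step 3: the weight.} Choose $M$ with
$C_0\,\mu(\R^+\setminus[1/M,M])\le\frac12$. Write $V_b=V'+V''$, where $V'$ is
the restriction of $V_b$ to $[1/M,M]$. Step 1 applies to $G''=G_{V''}$, and
\eqref{res} gives
\[
G=G''-G''V'G''+G''V'GV'G'' .
\]
On $[1/M,M]^2$, the function $k_\La$ is bounded below uniformly for
$\La\le\La_1$. So $\|G\|_\La\le Ck_\La$ there, by Step 2. Now \eqref{3G} bounds
each of the three terms by $Ck_\La(r,s)$.
\end{proof}

We have $k_\La(r,u)\le p(\La r)(\La u)^{-1/2}$ when $\La u\ge1$. So \eqref{res}
and Proposition \ref{pert} also control the effect of the tail of the potential:
\begin{equation}\label{tail}
\|(G_V-G_{V_b})(\cdot\,;r,s)\|_\La
\le Cp(\La r)p(\La s)\int_b^\infty\frac{d\mu(u)}{\La u},\qquad\La b\ge1 .
\end{equation}

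\section{Estimates on the spectral resolution}\label{S5}

\subsection{Bounds in operator norm on the link}

\begin{proposition}\label{density}
Let $N\ge1$, $0\le m\le N$ and $1/\La\le b<\infty$. Then
\begin{equation}\label{Sb}
\|\vt^mS_{V_b}(\cdot\,;r,s)\|_\La\le C_Np(\La r)p(\La s)
\Big((1+\La r_>)^{N-\frac12}+\int_0^b(\La u)^{N-1}d\mu(u)\Big).
\end{equation}
If $\int\rho^m\,d\mu<\infty$, which is always so for $m=0$, then for all $\La$
\begin{equation}\label{crude}
\|\vt^mG_V\|_\La\le C(1+\La\rho(r_>))^m,\qquad
\|\vt^mS_V\|_\La\le C(\La^2rs)^a(1+\La\rho(r_>))^m .
\end{equation}
\end{proposition}

\begin{proof}
Since $V_b$ has bounded support, $G=G_{V_b}$ is smooth in $\lambda>0$, and
\[
\vt G=(1-GV_b)(\vt G_0)(1-V_bG).
\]
By this and \eqref{fact}, $\vt^mS_{V_b}$ is a finite linear combination of
products $F_0V_bF_1\cdots V_bF_l$. One factor $F_i$ has the form $\vt^jS_0$. The
others are $G$, $\vt^jG_0$ or their adjoints, and the orders $j$ add up to $m$.

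Let $r_0=r$ and $r_{l+1}=s$, let $r_1,\dots,r_l\le b$ be the integration
variables, and put $R=\max_ir_i$. By Propositions \ref{free} and \ref{pert},
\[
\prod_{i=0}^l\|F_i(\cdot\,;r_i,r_{i+1})\|_\La\le Cp(\La r)p(\La s)\times
\begin{cases}
1,&\La R\le1,\\
(\La R)^{m-\frac12},&\La R>1,\ R=r_>,\\
(\La R)^{m-1},&\La R>1,\ R>r_> .
\end{cases}
\]
In the first case, apply Proposition \ref{free}(b) to the factor $\vt^jS_0$, and
move its two factors $p$ to the ends using $k_\La(u,u')p(\La u')\le p(\La u)$.
In the second case, \eqref{3G} bounds the product of the $k_\La(r_i,r_{i+1})$ by
$k_\La(r,s)$. In the third it bounds this product by $k_\La(r,R)k_\La(R,s)$, and
$R$ is one of the integration variables. Integrating against the finite measure
$\mu$ in each variable proves \eqref{Sb}.

The products that make up $\vt^mG$ are bounded in the same way by
$C(1+\La R)^m$. If $\int\rho^md\mu<\infty$, then by \eqref{tail} and dominated
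convergence all these expansions converge in $\cW(I_\La)$ as $b\to\infty$. This
proves \eqref{crude}.
\end{proof}

\subsection{Pointwise bounds}

In this subsection we are in the geometric case, with $|V|\le C\rho^{-4n}$.
Write $R_0$ and $R_V$ for the resolvents of $H_0$ and $H$ at $\lambda^2+i0$, and
$\langle\cdot,\cdot\rangle$ for the \emph{bilinear} pairing on $C(X)$. Fix
$\La$, and put $\La_*=\max\{1,\La\}$. We say that a function of
$\lambda\in I_\La$ with values in a normed space is $\cO(M)$ if its $m$th
derivative has norm at most $CM(1+1/\La)^m$ for $0\le m\le n$.

We will smooth point masses using the Gaussian bound \cite{Li,HZ}
\begin{equation}\label{Gauss}
0\le e^{-\tau H_0}(x,y)\le C\tau^{-n/2}e^{-c\dist(x,y)^2/\tau}.
\end{equation}
By the Trotter formula, $e^{-\tau H}$ obeys the same bound for $\tau\le1$. Thus
the real functions
\[
f_y=e^{-H/\La_*^2}(\cdot,y),\qquad f_y^0=e^{-H_0/\La_*^2}(\cdot,y)
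\]
both satisfy
\begin{equation}\label{bump}
|f|\le C\La_*^n\,e^{-c\La_*^2\dist(\cdot,y)^2}.
\end{equation}
So does $\La_*^2\rho(s)^{4n}(f_y-f_y^0)$. This follows from Duhamel's formula,
because $|V|\le C\rho(s)^{-4n}(1+\dist(\cdot,y))^{4n}$ and balls of radius $R$
have volume $O(R^n)$. Finally, put
\[
B(s)=\La^a\rho(s)^{-a}q(\La\rho(s))
\simeq\rho(s)^{2-n}(1+\La\rho(s))^{\frac{n-3}2}.
\]

\begin{lemma}\label{end}
Let $f$ be real and satisfy \eqref{bump}, with $y=(s,\zeta)$. Then
$\rho^{-2n}e^{-i\lambda s}R_0f=\cO(B(s))$ in $L^2(C(X))$. If $\La\rho(s)\le1$,
then also $\rho^{-2n}\Im R_0f=\cO(\La^{n-2})$.
\end{lemma}

\begin{proof}
Let $\sigma>0$, and let $\xi$ satisfy $\|\xi\|_{L^1(X)}\le1$ and
$\|\xi\|_{L^2(X)}\le(1+\La_*\sigma)^{a+1/2}$. We claim that
\begin{equation}\label{slice}
\rho(u)^{-2n}e^{-i\lambda\sigma}G_0(\lambda;u,\sigma)\xi
=\cO\big((\La_*^{-1}+\sigma)^aB(\sigma)\big)\quad\text{in }L^2(u\,du;\cH).
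\end{equation}
We use two elementary inequalities:
\begin{gather*}
k_\La(u,\sigma)\le Cu^{-\frac12}\rho(u)^{a+\frac12}\,p(\La)\,q(\La\rho(\sigma)),\\
1+\La_*\min\{u,\sigma\}\le(1+\La_*\sigma)\,\rho(u)/\rho(\sigma).
\end{gather*}
For $\La\ge1$, the first follows from \eqref{3G} and
$\max\{u,\sigma\}\ge u\rho(\sigma)/\rho(u)$. For $\La\le1$, it follows from
$k_\La\le\min\{1,p(\La u)q(\La\sigma)\}$. The second holds because
$(1+\La_*u)/\rho(u)$ is nondecreasing. Note also that $p(\La)=(\La/\La_*)^a$.

Where $|u-\sigma|\ge1/\La_*$, we apply Proposition \ref{free}(c). There
$P\le2(1+\La_*\min\{u,\sigma\})$. Replacing $e^{-i\lambda\max\{u,\sigma\}}$ by
$e^{-i\lambda\sigma}$ costs at most a factor $u$ per derivative. We obtain the
bound in \eqref{slice}, multiplied by
\[
\Big(\int_0^\infty\rho(u)^{-3}\Big(1+\frac u{|u-\sigma|}\Big)^{1/2}du\Big)^{1/2}
\le C .
\]
Where $|u-\sigma|\le1/\La_*$, we have $\rho(u)\simeq\rho(\sigma)$. We apply
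Proposition \ref{free}(a) and the $L^2$ bound on $\xi$, and obtain
\[
\La_*^{-\frac12}\rho(\sigma)^{-n+a+\frac12}\,p(\La)\,q(\La\rho(\sigma))\,
(1+\La_*\sigma)^{a+\frac12}\le(\La_*^{-1}+\sigma)^aB(\sigma).
\]
This proves \eqref{slice}.

The distance from $(\sigma,\theta)$ to $y$ is at least
$c(|\sigma-s|+\sigma\dist_X(\theta,\zeta))$. Hence
\[
f(\sigma,\cdot)=C\La_*^n(1+\La_*\sigma)^{1-n}e^{-c\La_*^2(\sigma-s)^2}\xi_\sigma ,
\]
with $\xi_\sigma$ as above. Insert this into
$u^aR_0f(u)=\int G_0(u,\sigma)f(\sigma)\sigma^{a+1}d\sigma$. Since $2a+1=n-1$,
\eqref{slice} shows that $\rho^{-2n}e^{-i\lambda s}R_0f$ is $\cO$ of
\[
\int_0^\infty\La_*e^{-c\La_*^2(\sigma-s)^2}(1+|\sigma-s|)^nB(\sigma)\,d\sigma
\le CB(s).
\]

For the last assertion, write
\[
u^a\Im R_0f(u)=\frac\pi2J_A(\lambda u)
\int_0^\infty J_A(\lambda\sigma)f(\sigma)\,\sigma^{a+1}d\sigma .
\]
By \eqref{J} and \eqref{Weyl}, the norm of $(z\partial_z)^jJ_A(z)$ from $L^1(X)$
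to $L^2(X)$ is at most $Cz^ae^{Cz}$. Its norm on $L^2(X)$ is at most
$Cz^a(1+z)^j$. This follows from \eqref{J} for $z\le1$. For $z\ge1$,
Schl\"afli's integral bounds each derivative of $J_\nu$ uniformly in $\nu\ge0$.
Since $\int e^{C\La\sigma}|f|\le C$ when $\La\rho(s)\le1$, the assertion
follows.
\end{proof}

\begin{proposition}\label{point}
Let $D(\lambda)=\langle R_Vf_y,f_x\rangle-\langle R_0f_y^0,f_x^0\rangle$. On
$I_\La$ we have $\Im D=\Im(e^{i\lambda(r+s)}\eta)$, where
\[
\eta=\cO\Big(\La^{n-2}(1+\La\rho(r_>))^{-\frac{n-1}2}\La_*^{\frac{n-3}2}\Big),
\]
uniformly in $x$, $y$ and $\La$.
\end{proposition}

\begin{proof}
Put $Q=V-VR_VV$. By \eqref{res} and the symmetry of $R_0$,
\[
D=-\langle QR_0f_y,R_0f_x\rangle+\langle R_0f_y,f_x-f_x^0\rangle
+\langle f_y-f_y^0,R_0f_x^0\rangle .
\]
By \eqref{crude} and the Cauchy--Schwarz inequality,
$\rho^{2n}Q\rho^{2n}=\cO(1)$ and $\rho^{2n}(\Im Q)\rho^{2n}=\cO(\La^{n-2})$ as
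operators on $L^2$. In $L^2$ we also have
\[
\rho^{2n}e^{-i\lambda s}(f_y-f_y^0)
=\cO\big(\La_*^{\frac{n-4}2}\rho(s)^{-n}\big)=\cO(B(s)).
\]
With Lemma \ref{end}, this gives $e^{-i\lambda(r+s)}D=\cO(B(r)B(s))$. Since
$B(r_<)\le C\La_*^{(n-3)/2}$, the proposition follows when $\La\rho(r_>)\ge1$.

If $\La\rho(r_>)\le1$, then $B(r)$ and $B(s)$ are bounded, and
$e^{\pm i\lambda r}$ and $e^{\pm i\lambda s}$ are $\cO(1)$. Expand $\Im D$ into
real and imaginary parts of the factors. Every term contains $\Im Q$ or some
$\Im R_0f$, so $\Im D=\cO(\La^{n-2})$. Take $\eta=ie^{-i\lambda(r+s)}\Im D$.
\end{proof}

\section{Dispersive estimates}\label{S6}

By taking adjoints we may assume $t>0$. For $\phi\in C_c^\infty((\frac12,2))$
and $N\ge0$,
\begin{equation}\label{osc}
\Big\|\int e^{it\lambda^2}\phi(\lambda/\La)F(\lambda)\,\lambda\,d\lambda\Big\|
\le C_N\|\phi\|_{C^{N+1}}\frac{\La}{t^{1/2}(\La^2t)^N}
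\sum_{m\le N}\|\vt^mF\|_\La .
\end{equation}
For $N=0$, write $F$ as a Fourier integral and apply van der Corput's lemma to
the phase $t\lambda^2+\tau\lambda$. The general case follows by integrating by
parts with $e^{it\lambda^2}=(2it\lambda^2)^{-1}\vt e^{it\lambda^2}$.

Fix $\phi$ with $\sum_{\La\in2^{\mathbb Z}}\phi(\lambda/\La)=1$ on $\R^+$. Fix
an integer $N>2a+1$, and set $\omega(z)=\min\{1,z^N\}$. Summing geometric series
gives
\begin{equation}\label{sum}
\sum_{\La\in2^{\mathbb Z}}\La^\gamma\omega(z/\La)\le C_\gamma z^\gamma,
\qquad0<\gamma<N .
\end{equation}

\begin{theorem}\label{T5}
In the general setting of Section \ref{S2}, suppose that zero is regular.
Whenever the right side below is finite, $e^{itL}P_c$ has a kernel with respect
to $s\,ds$ satisfying
\[
\|e^{itL}P_c(r,s)\|\le C\frac{(rs)^a}{|t|^{1+a}}
\Big(1+\int_0^\infty\Big(1+\frac{u^2}{|t|}\Big)^{a-\frac12}d\mu(u)\Big).
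\]
\end{theorem}

\begin{proof}
By \eqref{Stone}, $e^{itL}P_c$ is the strongly convergent sum of the operators
with kernels
\[
K_\La(r,s)=\frac2\pi\int e^{it\lambda^2}\phi(\lambda/\La)
S_V(\lambda;r,s)\,\lambda\,d\lambda .
\]
It suffices to bound $\sum_\La\|K_\La(r,s)\|$. By \eqref{crude},
$\|K_\La\|\le C\La^{2+2a}(rs)^a$. So the terms with $\La^2t\le1$ contribute at
most $C(rs)^at^{-1-a}$.

For $\La^2t>1$ we claim that
\begin{equation}\label{dyadic}
\|K_\La\|\le C\frac{\La\,p(\La r)p(\La s)}{t^{1/2}}
\bigg[\frac{\omega\big(\frac{1+\La r_>}{\La^2t}\big)}{(1+\La r_>)^{1/2}}
+\int_0^\infty\omega\Big(\frac u{\La t}\Big)\frac{d\mu(u)}{\La u}\bigg].
\end{equation}
Put $b=\La t$, so that $\La b>1$. If $r_>\ge b$, the claim follows from
\eqref{osc} without derivatives and Proposition \ref{pert} for $V$ itself. If
$r_><b$, write $S_V=S_{V_b}+(S_V-S_{V_b})$. For the first summand use
\eqref{osc} with $N$ derivatives and \eqref{Sb}. This gives the first term in
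the bracket and the integral over $u\le b$. For the second summand use
\eqref{osc} without derivatives and \eqref{tail}. This gives the integral over
$u>b$.

We now sum \eqref{dyadic} over $\La>t^{-1/2}$, starting with its first term. The
values with $\La r_>\le1$ contribute at most
\[
C(rs)^at^{-\frac12}\sum_{\La>t^{-1/2}}\La^{1+2a}(\La^2t)^{-N}
\le C(rs)^at^{-1-a}.
\]
By \eqref{sum}, the values with $\La r_>>1$ contribute at most
\[
Ct^{-\frac12}r_<^a\,r_>^{-\frac12}\sum_\La\La^{a+\frac12}
\omega\Big(\frac{2r_>}{\La t}\Big)\le C(rs)^at^{-1-a}.
\]
The second term contributes at most $C(rs)^a\int\Sigma(u)\,d\mu(u)$, where
\[
\Sigma(u)=t^{-\frac12}u^{-1}\sum_{\La>t^{-1/2}}\La^{2a}
\omega\Big(\frac u{\La t}\Big).
\]
For $u\ge\sqrt t$, \eqref{sum} gives $\Sigma(u)\le Ct^{-1-a}(u^2/t)^{a-1/2}$.
For $u\le\sqrt t$, the series is geometric, and
$\Sigma(u)\le Ct^{-1-a}(u/\sqrt t)^{N-1}\le Ct^{-1-a}$.
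\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
In the geometric case, the kernel of $e^{itH}P_c$ with respect to $s^{n-1}ds$ is
$(rs)^{-a}e^{itL}P_c(r,s)$. Apply Theorem \ref{T5} with $a=\frac{n-2}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $t\ge1$. Write $\phi(\sqrt H/\La)e^{itH}P_c$ as a function of $H$ multiplied
on both sides by $e^{-H/\La_*^2}$, and do the same for $H_0$. By \eqref{Stone},
the difference of these two dyadic pieces has the kernel
\[
\frac2\pi\int e^{it\lambda^2}\phi(\lambda/\La)\,e^{2\lambda^2/\La_*^2}\,
\Im D(\lambda)\,\lambda\,d\lambda .
\]
By Proposition \ref{point}, this is a sum of two integrals
$\int e^{it\lambda^2\pm i\lambda(r+s)}\psi(\lambda)\,d\lambda$. In each, $\psi$
is supported in $I_\La$ and $\psi=\cO(M_\La)$, where
\[
M_\La=\La^{n-1}(1+\La\rho(r_>))^{-\frac{n-1}2}\La_*^{\frac{n-3}2}
\le\La^{n-1}\La_*^{-1}.
\]
Put $\lambda_0=(r+s)/2t$. We sum over three ranges of $\La$.

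If $\La^2t\le1$, the integral is $O(\La^n)$. These terms sum to $O(t^{-n/2})$.

If $\La^2t>1$ and $\lambda_0\notin[\La/4,4\La]$, the derivative of the phase has
modulus at least $t\La/2$ on $I_\La$. After $n$ integrations by parts, the
integral is at most
\[
C\La^n\La_*^{-1}\big(t\La\min\{1,\La\}\big)^{-n}.
\]
This is $Ct^{-n}\La^{-n}$ for $\La\le1$ and $Ct^{-n}\La^{-1}$ for $\La\ge1$.
These terms also sum to $O(t^{-n/2})$.

At most five values of $\La$ remain, and they satisfy $\La\simeq r_>/t$. For
these, $|\psi^{(m)}|\le CM_\La t^{m/2}$, because $t\ge1$ and $\La^2t>1$.
Estimate the integral trivially within distance $t^{-1/2}$ of the critical
point, and integrate by parts twice elsewhere. This gives
\[
Ct^{-\frac12}M_\La\le Ct^{-\frac12}\Big(\frac\La{r_>}\Big)^{\frac{n-1}2}
\La_*^{\frac{n-3}2}
\le Ct^{-\frac n2}\Big(1+\frac{r+s}t\Big)^{\frac{n-3}2}.
\]
The dyadic kernels therefore sum absolutely, with the required bound. The
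corresponding operators sum strongly to $e^{itH}P_c-e^{itH_0}$.
\end{proof}

\appendix

\section{Absence of embedded resonances}\label{A}

We follow a classical plan. The first step is Agmon's vanishing argument
\cite{Ag}. The second is a Carleman inequality in mixed radial and angular
norms, in the spirit of Ionescu--Jerison \cite{IJ}. Our weight is built from
$M_\nu=|H_\nu^{(1)}|$.

\begin{lemma}\label{mono}
The function $M_\nu$ is decreasing on $\R^+$. If $\nu\ge\kappa\ge0$, then
$M_\nu/M_\kappa$ is nonincreasing.
\end{lemma}

\begin{proof}
Nicholson's formula states that
\[
M_\nu(z)^2=\int_0^\infty m_z(\tau)c_\nu(\tau)\,d\tau,\qquad
m_z(\tau)=\frac8{\pi^2}K_0(2z\sinh\tau),\quad c_\nu(\tau)=\cosh2\nu\tau .
\]
This gives the first assertion. The function $zK_1(z)/K_0(z)$ has derivative
$z(K_1^2-K_0^2)/K_0^2>0$. So for $z<z'$, the ratio $m_z/m_{z'}$ increases with
$\tau$. The ratio $c_\nu/c_\kappa$ is nondecreasing as well. Now
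$M_\nu(z)^2M_\kappa(z')^2-M_\nu(z')^2M_\kappa(z)^2$ equals
\[
\frac12\iint\big[m_z(\tau)m_{z'}(\tau')-m_z(\tau')m_{z'}(\tau)\big]
\big[c_\nu(\tau)c_\kappa(\tau')-c_\nu(\tau')c_\kappa(\tau)\big]d\tau\,d\tau' ,
\]
and the integrand is nonnegative.
\end{proof}

\begin{proposition}\label{embedded}
In the setting of Section \ref{S2}, let $\lambda>0$, and let $u$ be a bounded
solution of $u+G_0(\lambda)Vu=0$. Then $u=0$.
\end{proposition}

\begin{proof}
Put $f=-Vu\in L^1(r\,dr;\cH)$, so that $u=G_0f$. Then $u$ is continuous, and
$\|u(r)\|\le C\rho(r)^{-1/2}$ by Proposition \ref{free}(a) and \eqref{3G}. Since
$V(r)$ is self-adjoint,
\[
0=\Im\int_0^\infty(G_0f,f)_{\cH}\,r\,dr
=\frac\pi2\Big\|\int_0^\infty J_A(\lambda s)f(s)\,s\,ds\Big\|^2 .
\]
Fix $\kappa>0$. By this identity, $u=G_0f$ remains true if, on the modes
$\nu\le\kappa$, we replace $g_\nu$ by
\[
\tilde g_\nu(r,s)=g_\nu(r,s)
-\tfrac{i\pi}2H_\nu^{(1)}(\lambda r)J_\nu(\lambda s).
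\]
This kernel vanishes for $s\le r$. For $\nu>\kappa$ put $\tilde g_\nu=g_\nu$.

Let $w(r)=1/M_\kappa(\lambda r)$, an increasing function. Suppose that either
$\nu\le\kappa$ and $r\le s$, or $\nu>\kappa$ and $r\ge s$. Then Lemmas
\ref{mono} and \ref{contour} give
\[
w(r)M_\nu(\lambda r)|J_\nu(\lambda s)|
\le w(s)M_\nu(\lambda s)|J_\nu(\lambda s)|
=\tfrac2\pi w(s)|g_\nu(s,s)|\le Cw(s).
\]
Also $w(r)|g_\nu(r,s)|\le Cw(s)$ for $r\le s$. Hence
$w(r)|\tilde g_\nu(r,s)|\le C_1w(s)$ in all cases, with $C_1$ independent of
$\nu$ and $\kappa$. Therefore
\begin{equation}\label{Carleman}
\sup_rw(r)\|u(r)\|\le C_1\int_0^\infty w\,\|u\|\,d\mu .
\end{equation}
The left side is finite, because $w\le C_\kappa\rho^{1/2}$.

Suppose that $u\ne0$, and let $R_*=\sup\{r:u(r)\ne0\}\in(0,\infty]$. Choose
$0<R<R_*$ with $C_1\mu((R,R_*))\le\frac12$. Absorbing the integral over
$(R,R_*)$ in \eqref{Carleman}, we obtain
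\[
\|u(r)\|\le2C_1\,\mu(\R^+)\,\sup\|u\|\;
\frac{M_\kappa(\lambda r)}{M_\kappa(\lambda R)} .
\]
For fixed $z$ we have $M_\kappa(z)\sim\pi^{-1}\Gamma(\kappa)(2/z)^\kappa$ as
$\kappa\to\infty$. So $u(r)=0$ for $r>R$, contradicting $R<R_*$.
\end{proof}

\section{Optimality}\label{B}

The examples are potentials that reflect a wave leaving the tip and refocus it
there. As in \cite{GV}, the first Born term carries the singularity.

\begin{proof}[Proof of Theorem \ref{T4}]
Let $n\ge4$, and let $V$ be radial with
$0\le V\le Cr^{1-n}\mathbf 1_{\{r\ge1\}}$. Then \eqref{V} holds and $P_c=1$. The
kernel $G_0(0)$ is positive semidefinite, being the limit of $G_0(i\kappa)$ as
$\kappa\to0^+$. Pairing $u=-G_0(0)Vu$ with $Vu$ therefore gives $Vu=0$, so zero
is regular. We restrict to radial functions, so that $\cH=\mathbb C$ and $A=a$.

Let $z=\ve-it$, where $0<t\le T$ and $0<\ve\le\min\{1,t\}$. We will show that
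\begin{equation}\label{lower}
C_\alpha\,\mathcal N_\alpha(t)\ge t^{\frac32-n}\limsup_{\ve\to0}
\Big|\int_1^\infty V(u)u^{n-2}e^{-u^2/z}du\Big|-C_Tt^{2-n}.
\end{equation}
Write $e^{-zH}=e^{-\ve H/2}e^{itH}e^{-\ve H/2}$. By the Gaussian bound, the heat
operators are uniformly bounded on $\rho^{-\alpha}L^1$ and on
$\rho^\alpha L^\infty$. Hence the continuous kernel
\[
(rs)^{-a}e^{-zL}(r,s)=\frac2\pi(rs)^{-a}\int_0^\infty e^{-z\lambda^2}
\Im G_V(\lambda;r,s)\,\lambda\,d\lambda
\]
is at most $C_\alpha\mathcal N_\alpha(t)$ in modulus for $r,s\le1$. Split it as
$Z_0+Z_1+Z_2$, according to the terms $G_0$, $-G_0VG_0$ and the remainder of
$G_V$. By \eqref{crude} and its proof, the imaginary part of each of these three
terms is $O((\lambda^2rs)^a)$. By \eqref{heat},
$Z_0\to cz^{-n/2}=O(t^{2-n})$ as $r,s\to0$.

\emph{The remainder.} Frequencies below a large constant contribute $O(1)$ to
$Z_2$. For larger $\La$ we use the Born series. Consider the term with $l\ge2$
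potentials, placed at $r_1,\dots,r_l\ge1$, and let $R=\max r_i$. By \eqref{3G},
the product of its $l+1$ majorants $k_\La$ is at most
$(\La^2rs)^a(\La R)^{-1}\La^{-(l-1)/2}$. The cutoffs
$\phi(\lambda)e^{-\ve\La^2\lambda^2}$ are bounded in $C^{N+1}$. So Proposition
\ref{free}(a) and \eqref{osc}, with zero or $N$ derivatives, bound the
contribution of this term by
\[
C^l\,t^{-\frac12}\La^{2a-\frac{l-1}2}R^{-1}\omega\Big(\frac R{\La t}\Big).
\]
Integrate against $\mu$ in each $r_i$, sum over $l\ge2$, and apply \eqref{sum}.
Uniformly in $\ve$, we find
\[
|Z_2|\le C+Ct^{-2a}\int_1^\infty u^{2a-\frac12}V(u)\,du\le C_Tt^{2-n}.
\]

\emph{The first Born term.} By \eqref{fact}, $(rs)^aZ_1$ is the derivative of
$e^{-z(L_0+\kappa V)}(r,s)$ at $\kappa=0^+$. For real $z>0$, Duhamel's formula
and \eqref{heat} show that, as $r,s\to0$, $Z_1$ converges to a nonzero constant
multiple of
\[
\int_1^\infty V(u)u^{n-1}\int_0^z(\tau(z-\tau))^{-\frac n2}
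\exp\Big(-\frac{u^2z}{4\tau(z-\tau)}\Big)\,d\tau\,du .
\]
The substitution $z^2/(4\tau(z-\tau))=1+z\xi/u^2$ turns this into a nonzero
constant multiple of
\[
z^{\frac32-n}\int_1^\infty V(u)u^{n-2}e^{-u^2/z}
\int_0^\infty e^{-\xi}\xi^{-\frac12}
\Big(1+\frac{z\xi}{u^2}\Big)^{\frac{n-3}2}d\xi\,du .
\]
The functions $Z_1$ are holomorphic in $\Re z>0$ and locally bounded, uniformly
in $r,s$. By Vitali's theorem, this formula for the limit holds throughout that
half-plane. For bounded $z$ the inner integral is $\sqrt\pi+O(|z|u^{-2})$, and
$\int Vu^{n-4}du<\infty$. This proves \eqref{lower}.

For (i), take
\[
V(r)=r^{1-n}\mathbf 1_{\{r\ge1\}}\sum_{j\ge1}2^{-j}\big(1+\cos(r^2/j)\big).
\]
With $E(w)=\int_1^\infty e^{-w\xi}\xi^{-1}d\xi$, the integral in \eqref{lower}
equals
\[
\frac14\sum_{j\ge1}2^{-j}\Big(2E\Big(\frac1z\Big)
+E\Big(\frac1z+\frac ij\Big)+E\Big(\frac1z-\frac ij\Big)\Big).
\]
For $\Re w>0$ we have $|E(w)|\le2/|w|$, and $E(w)=-\log w+O(1)$ as $w\to0$. Let
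$t$ be a positive integer and let $\ve\to0$, so that $1/z\to i/t$. The argument
$1/z-i/t$ tends to zero. All the other arguments stay away from zero, uniformly
in $j$. Hence $\mathcal N_\alpha(t)=\infty$.

For (ii), take
\[
V(r)=r^{3-n}\mathbf 1_{[1,2]}(r)\sum_{j\ge1}j^{-2}\big(1+\cos(2^jr^2)\big).
\]
At $t=2^{-l}$, the integral in \eqref{lower} tends, as $\ve\to0$, to
\[
\frac12\sum_{j\ge1}j^{-2}\int_1^4(1+\cos2^j\xi)\,e^{-i2^l\xi}\,d\xi
=\frac3{4l^2}+O(2^{-l}).
\]
Since $t^{2-n}=t^{1/2}\cdot t^{3/2-n}$, the error in \eqref{lower} is negligible
for large $l$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Spectral properties of Schr\"odinger operators and
scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 2 (1975).

\bibitem{BG} M. Beceanu and M. Goldberg, \emph{Schr\"odinger dispersive
estimates for a scaling-critical class of potentials}, Comm. Math. Phys. 314
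(2012).

\bibitem{CCV} F. Cardoso, C. Cuevas and G. Vodev, \emph{High frequency
dispersive estimates for the Schr\"odinger equation in high dimensions},
arXiv:0911.1611.

\bibitem{CT} J. Cheeger and M. Taylor, \emph{On the diffraction of waves by
conical singularities I}, Comm. Pure Appl. Math. 35 (1982).

\bibitem{Fo} G. A. Ford, \emph{The fundamental solution and Strichartz estimates
for the Schr\"odinger equation on flat Euclidean cones}, Comm. Math. Phys. 299
(2010).

\bibitem{GS} M. Goldberg and W. Schlag, \emph{Dispersive estimates for
Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys. 251
(2004).

\bibitem{GV} M. Goldberg and M. Visan, \emph{A counterexample to dispersive
estimates for Schr\"odinger operators in higher dimensions}, Comm. Math. Phys.
266 (2006).

\bibitem{Ho} L. H\"ormander, \emph{The spectral function of an elliptic
operator}, Acta Math. 121 (1968).

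\bibitem{HZ} X. Huang and J. Zhang, \emph{Heat kernel estimate in a conical
singular space}, J. Geom. Anal. 33 (2023).

\bibitem{IJ} A. Ionescu and D. Jerison, \emph{On the absence of positive
eigenvalues of Schr\"odinger operators with rough potentials}, Geom. Funct.
Anal. 13 (2003).

\bibitem{JZ1} Q. Jia and J. Zhang, \emph{Pointwise dispersive estimates for
Schr\"odinger and wave equations in a conical singular space}, arXiv:2411.16029.

\bibitem{JZ2} Q. Jia and J. Zhang, \emph{The effect of geometric focusing on
dispersive estimates for the Schr\"odinger and wave equations},
arXiv:2606.09280.

\bibitem{JSS} J.-L. Journ\'e, A. Soffer and C. D. Sogge, \emph{Decay estimates
for Schr\"odinger operators}, Comm. Pure Appl. Math. 44 (1991).

\bibitem{KM} B. Keeler and J. L. Marzuola, \emph{Pointwise dispersive estimates
for Schr\"odinger operators on product cones}, arXiv:2010.09778.

\bibitem{KTT} A. Kostenko, G. Teschl and J. H. Toloza, \emph{Dispersion
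estimates for spherical Schr\"odinger equations}, Ann. Henri Poincar\'e 17
(2016).

\bibitem{KT} H. Kova\v r\'ik and F. Truc, \emph{Schr\"odinger operators on a
half-line with inverse square potentials}, arXiv:1403.3624.

\bibitem{Li} H.-Q. Li, \emph{Estimations du noyau de la chaleur sur les
vari\'et\'es coniques et ses applications}, Bull. Sci. Math. 124 (2000).

\bibitem{RS} I. Rodnianski and W. Schlag, \emph{Time decay for solutions of
Schr\"odinger equations with rough and time-dependent potentials}, Invent. Math.
155 (2004).

\bibitem{SSS} W. Schlag, A. Soffer and W. Staubach, \emph{Decay for the wave and
Schr\"odinger evolutions on manifolds with conical ends, I and II}, Trans. Amer.
Math. Soc. 362 (2010).

\bibitem{Ta} K. Taira, \emph{Dispersive estimates and optimality for
Schr\"odinger equations on product cones}, arXiv:2503.21527.

\bibitem{Vo} G. Vodev, \emph{Dispersive estimates of solutions to the
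Schr\"odinger equation in dimensions $n\ge4$}, arXiv:math/0602057.

\bibitem{Wa} X. P. Wang, \emph{Asymptotic expansion in time of the Schr\"odinger
group on conical manifolds}, Ann. Inst. Fourier 56 (2006).

\bibitem{Wat} G. N. Watson, \emph{A Treatise on the Theory of Bessel Functions},
2nd ed., Cambridge University Press, 1944.

\end{thebibliography}

\end{document}
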